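\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Random stars and intersection theorems for weighted layers of hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Borg conjectured that if all maximal sets of a hereditary family have size at least $(t+1)(k-t+1)$, then a $t$-star is a largest $t$-intersecting subfamily of its $k$-th layer. Kupavskii proved this for maximal sets of size $n\ge Ckt\log^2\frac nk$ and $n\ge Ck\log k$.

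We solve the version of the problem in which each set is counted once for every maximal set that contains it. For all $k$ and $t$, we show that a $t$-star is optimal as soon as $n\ge (t+1)(k-t+1)+t-1$, which is within $t-1$ of the best possible bound. We also determine the extremal families for larger $n$. The proof gives a local form of the Erd\H os--Ko--Rado theorem: every $t$-intersecting family is dominated by a single random $t$-star, simultaneously inside all large enough subsets of the ground set. The unweighted conjecture follows, with the same bound on $n$, for layers that have a fractional decomposition into large cliques. We do not prove it in general.
\end{abstract}

\section{Introduction}
A family $\cc\subset 2^{[N]}$ is {\it hereditary} if it is closed under taking subsets. It has {\it rank $\ge n$} if each of its maximal sets has at least $n$ elements. A family is {\it $t$-intersecting} if any two of its sets, not necessarily distinct, share at least $t$ elements. The simplest examples are {\it $t$-stars}, which consist of all available sets containing a fixed $t$-element set.

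Chv\'atal \cite{Chv} conjectured that a star is a largest intersecting subfamily of any hereditary family. Chang, Liu and Liu \cite{CLL} recently proved this, together with a stronger conjecture of Kleitman; see also \cite{EFF,Kee}. Kleitman's version says that every intersecting family has an associated random star whose expected size, inside any hereditary family, is at least that of the given family.

The uniform problem was posed by Borg \cite{Bor}. For $1\le t<k$ put
$$n_0=(t+1)(k-t+1).$$
By the theorem of Frankl \cite{F1} and Wilson \cite{Wil}, a $t$-star is a largest $t$-intersecting subfamily of $\binom{[n]}k$ if and only if $n\ge n_0$. Borg conjectured that $t$-stars remain optimal in the $k$-th layer of every hereditary family of rank $\ge n_0$, and also in every union of its layers up to the $k$-th. For $t=1$ this contains the conjecture of Holroyd and Talbot \cite{HT} on independent sets in graphs. Borg proved his conjecture for rank at least $(k-t)\binom{3k-2t-1}{t+1}+k$. Using spread approximations, Kupavskii \cite{Kup} proved it for a single layer under the conditions $n\ge 2^{13}k\log_2(2k)$ and $n\ge 2^{19}tk\log_2^2\frac nk$.

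For a family $\aaa\subset 2^{[N]}$ and sets $T,W\subset [N]$ we write
\begin{align*}
\aaa^{(j)}&=\{A\in\aaa: |A|=j\},\\
\aaa[T]&=\{A\in\aaa: T\subset A\},\\
\aaa_W&=\{A\in\aaa: A\subset W\}.
\end{align*}
Throughout the paper, $1\le t<k$ and
$$n_1=n_0+t-1=(t+1)(k-t+2)-2.$$

Our main result is Borg's conjecture for sets counted with multiplicity, with $n_1$ in place of $n_0$. The basic case is $c_W=1$ for maximal sets $W$ and $c_W=0$ for all others.

\begin{thm}\label{thm1}
Let $n\ge n_1$ and let $\cc\subset 2^{[N]}$ be a hereditary family of rank $\ge n$. To the sets $W\in\cc$ of size at least $n$ assign arbitrary weights $c_W\ge 0$, not all zero, and put
$$\omega(A)=\sum_{W\supset A}c_W,\qquad \omega(\ff)=\sum_{A\in\ff}\omega(A).$$
Let $\emptyset\ne J\subset\{t,\ldots,k\}$ and $\aaa=\bigcup_{j\in J}\cc^{(j)}$. If $\ff\subset\aaa$ is $t$-intersecting, then
$$\omega(\ff)\le \max_{T\in\binom{[N]}t}\omega(\aaa[T]).$$
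Moreover, if $n>n_1$ and equality holds, then $\ff\subset\aaa[T]$ for some $t$-element set $T$.
\end{thm}

The inequality is false for $n<n_0$, already when $\cc=2^{[n]}$. Thus Theorem~\ref{thm1} determines the threshold up to an additive $t-1$, for all $k$ and $t$. For $t=1$ the threshold $2k$ and the condition $n>2k$ for uniqueness are both exact.

The star can be chosen at random before $\cc$, $J$ and the weights are known. This gives a uniform, $t$-intersecting statement in the spirit of Kleitman's conjecture.

\begin{thm}\label{thm2}
Let $N\ge n_1$ and let $\ff\subset 2^{[N]}$ be $t$-intersecting. There is a random set $\mathbf T\in\binom{[N]}t$ such that
$$|\ff^{(j)}_W|\le \Pr[\mathbf T\subset W]\binom{|W|-t}{j-t}$$
for every $W\subset[N]$ with $|W|\ge n_1$ and every $j$ with $t\le j\le k$.
\end{thm}

The Frankl--Wilson theorem gives this inequality without the factor $\Pr[\mathbf T\subset W]$. The point is that different sets $W$ compete for the same unit of probability.

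Let us state what follows for the unweighted problem. A {\it fractional decomposition} of $\aaa\subset\binom{[N]}k$ into cliques of size at least $n$ is a choice of weights $c_W\ge0$, $|W|\ge n$, such that $\sum_{W\supset A}c_W$ equals $1$ for $A\in\aaa$ and $0$ for all other $k$-element sets $A$. Applying Theorem~\ref{thm1} to the union of the families $2^W$ with $c_W>0$ gives the following.

\begin{cor}\label{cor1}
Suppose that a non-empty $\aaa\subset\binom{[N]}k$ has a fractional decomposition into cliques of size at least $n\ge n_1$. Then some $t$-star is a largest $t$-intersecting subfamily of $\aaa$. If $n>n_1$, then every largest such subfamily is a $t$-star.
\end{cor}

This applies to $\cc^{(k)}$, for $\cc$ of rank $\ge n_1$, whenever all sets of $\cc^{(k)}$ lie in the same number of maximal sets. It also applies to any $\aaa$ that contains some $\binom Wk$ with $|W|\ge n_1$ and is an orbit of a permutation group on $[N]$: average $W$ over the group.

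We fall short of Borg's conjecture in two ways. First, for $t\ge2$ we lose $t-1$ in the threshold. Second, not every layer has a fractional decomposition. For example, there is none into cliques of size at least $n$ when $\cc$ has exactly two maximal sets, both of size $n>k$, that differ in one element. Theorem~\ref{thm1} and the unweighted theorem of \cite{Kup} therefore do not imply each other.

In the proof, we replace the elements of $[N]$ by independent random vectors in $\C^n$. A $t$-intersecting family then becomes a random subspace of $\Lambda^k\C^n$, and we read $\mathbf T$ off the Hoeffding decomposition of the projection onto this subspace. Two of the underlying ideas come from earlier work. Generic vectors and exterior powers entered extremal set theory with Lov\'asz \cite{Lov}; for intersecting families see Scott and Wilmer \cite{SW} and Woodroofe \cite{Woo}. Choosing a star according to the spectrum of the family is an idea of Kahn (see \cite{FKKK}), used in \cite{CLL,EFF,Kee}, and \cite{EFF} also works with projection-valued functions. To obtain $t$ common elements we use Wilson's matrix, but with parameters $(n+2,k+1)$ instead of $(n,k)$. This shift is the source of the term $t-1$.

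\section{Preliminaries}

Let $v\ge 2k$. For $0\le j\le k$, let $V_{\le j}$ be the space of functions on $\binom{[v]}k$ spanned by the indicators of the events $S\subset A$ with $|S|=j$. These spaces increase strictly with $j$. Let $V_j$ be the orthogonal complement of $V_{\le j-1}$ in $V_{\le j}$, where $V_{\le -1}=0$. For $0\le i\le k$, the matrix
$$D_i(A,B)=\binom{|A\setminus B|}{k-i},\qquad A,B\in\binom{[v]}k,$$
acts on $V_j$ as the scalar
\begin{equation}\label{eqtheta}
\theta_i^{v,k}(j)=(-1)^j\binom{k-j}{i}\binom{v-k-j+i}{k-j}.
\end{equation}
This formula and the next theorem are from Wilson's paper. Note that $n_0=2k+(t-1)(k-t-1)\ge 2k$.

\begin{thm}[\cite{Wil}]\label{thmwil}
Let $1\le t<k$ and $v\ge (t+1)(k-t+1)$. Put
$$a_i^{v,k}=(-1)^{t-1-i}\binom{k-1-i}{k-t}\binom{v-k-t+i}{k-t}^{-1},\qquad m_j^{v,k}=1+\sum_{i=0}^{t-1}a_i^{v,k}\theta_i^{v,k}(j).$$
Then $m_0^{v,k}=\binom vk/\binom{v-t}{k-t}$, $m_j^{v,k}=0$ for $1\le j\le t$, and $m_j^{v,k}\ge0$ for $t<j\le k$. If $v>(t+1)(k-t+1)$, then $m_j^{v,k}>0$ for $t<j\le k$, and every $t$-intersecting subfamily of $\binom{[v]}k$ of size $\binom{v-t}{k-t}$ is a $t$-star.
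\end{thm}

We will need a variant in which the zeros occur at $j=0,\ldots,t-1$.

\begin{lem}\label{lemshift}
Let $n\ge n_1$. There are real numbers $b_0,\ldots,b_{t-1}$ such that
$$\ell_j=1+\sum_{i=0}^{t-1}b_i\theta_i^{n,k}(j)$$
satisfies $\ell_j=0$ for $0\le j<t$ and $\ell_j\ge0$ for $t\le j\le k$. If $n>n_1$, then $\ell_j>0$ for $t\le j\le k$.
\end{lem}
\begin{proof}
By \eqref{eqtheta}, $\theta_i^{n+2,k+1}(j+1)=-\theta_i^{n,k}(j)$. Taking $b_i=-a_i^{n+2,k+1}$, we get $\ell_j=m_{j+1}^{n+2,k+1}$. The condition $n\ge n_1$ says exactly that $n+2\ge(t+1)((k+1)-t+1)$, so Theorem~\ref{thmwil} applies.
\end{proof}

To pass between layers we use Katona's shadow theorem.

\begin{thm}[\cite{Kat}]\label{thmkat}
Let $\mathcal B$ be an $r$-intersecting family of $a$-element sets, where $1\le r\le a$, and let $a-r\le b\le a$. Then at least $|\mathcal B|\binom{2a-r}{b}/\binom{2a-r}{a}$ sets of size $b$ are contained in some set of $\mathcal B$.
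\end{thm}

Finally, we recall the Hoeffding decomposition \cite{ES}. Let $f$ be a bounded measurable function of independent random variables $v_1,\ldots,v_N$, with values in a finite-dimensional inner product space. For $U\subset[N]$, let $\E_Uf$ be obtained by integrating out the $v_x$ with $x\notin U$. Put
$$f^{=S}=\sum_{U\subset S}(-1)^{|S\setminus U|}\E_Uf.$$
Then $f^{=S}$ depends only on $(v_x)_{x\in S}$, and $\E_Wf=\sum_{S\subset W}f^{=S}$ for all $W$. For every fixed linear map $L$ of the space of values, $\E\langle f^{=S},Lf^{=S'}\rangle=0$ whenever $S\ne S'$.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

Fix $n\ge n_1$ and put $\sigma=\binom{n-t}{k-t}$. We first transfer the results of the previous section from functions on $\binom{[n]}k$ to operators on $\Lambda^k\C^n$.

For vectors $u_x$ and a set of indices $A$, let $u_A$ be the wedge product of the $u_x$, $x\in A$, in increasing order. The standard basis $e_1,\ldots,e_n$ gives an orthonormal basis $(e_A)$ of the exterior algebra. Let $\iota_b$ be the adjoint of left multiplication by $b$.

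Let $\hh$ be the space of linear operators on $\Lambda^k\C^n$, with the inner product $\langle X,Y\rangle=\tr(X^*Y)$. The unitary group $U(n)$ acts on $\hh$ by conjugation. We identify diagonal operators with functions on $\binom{[n]}k$. Let $\hh_{\le j}$ be the span of the operators
$$u\mapsto a\wedge\iota_bu,\qquad a,b\in\Lambda^j\C^n.$$
This is an invariant subspace. The operator $\sum_x e_x\wedge\iota_{e_x}$ acts on $\Lambda^{k-j}\C^n$ as the scalar $k-j$, so $\hh_{\le j}\subset\hh_{\le j+1}$ for $j<k$. Also, $\hh_{\le k}=\hh$. Let $\hh_j$ be the orthogonal complement of $\hh_{\le j-1}$ in $\hh_{\le j}$, where $\hh_{\le-1}=0$. We write $X_j$ for the component of $X$ in $\hh_j$.

\begin{lem}\label{lemrep}
\begin{itemize}
\item[(i)] The spaces $\hh_0,\ldots,\hh_k$ are irreducible and pairwise non-isomorphic representations of $U(n)$. The diagonal operators in $\hh_j$ form the space $V_j$.
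\item[(ii)] Let $Z\subset\C^n$ be a subspace of dimension $d\le k$. If $X\in\hh$ is invariant under all unitary maps that fix $Z$ pointwise, then $X\in\hh_{\le d}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Taking the diagonal part of an operator is the same as averaging it over the diagonal unitary matrices. It is therefore an orthogonal projection that preserves every invariant subspace. For $|S|=|S'|=j$, the diagonal part of $e_S\wedge\iota_{e_{S'}}$ is zero if $S\ne S'$, and is the indicator of $S\subset A$ if $S=S'$. Hence the diagonal operators in $\hh_{\le j}$ form $V_{\le j}$, and those in $\hh_j$ form $V_j$. In particular, all $k+1$ spaces $\hh_j$ are non-zero.

On the other hand, $\hh\cong\Lambda^k\C^n\otimes\Lambda^{n-k}\C^n\otimes\det^{-1}$. As $n\ge 2k$, Pieri's rule \cite{FH} shows that this is a sum of exactly $k+1$ pairwise non-isomorphic irreducible representations. These must be the $\hh_j$.

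(ii) By invariance of $\hh_{\le d}$, we may assume that $Z$ is spanned by $e_1,\ldots,e_d$. We have
$$\Lambda^k\C^n=\bigoplus_a\Lambda^aZ\otimes\Lambda^{k-a}Z^\perp.$$
The spaces $\Lambda^{k-a}Z^\perp$ are irreducible and pairwise non-isomorphic representations of $U(Z^\perp)$. By Schur's lemma, $X$ is a linear combination of operators $Q_{S,S'}$ with $S,S'\subset[d]$ and $|S|=|S'|$, defined as follows. For $w$ in the exterior algebra of $Z^\perp$, the operator $Q_{S,S'}$ sends $e_{S'}\wedge w$ to $e_S\wedge w$, and sends $e_{S''}\wedge w$ to $0$ for every other $S''\subset[d]$. By inclusion--exclusion,
$$Q_{S,S'}=\sum_{R\subset[d]\setminus(S\cup S')}(-1)^{|R|}(e_S\wedge e_R)\wedge\iota_{e_{S'}\wedge e_R}.$$
Since $|S|+|R|\le d$, each term lies in $\hh_{\le d}$.
\end{proof}

Let $L:\hh\to\hh$ act on $\hh_j$ as the scalar $\ell_j$ from Lemma~\ref{lemshift}. Then $L$ is positive semidefinite and vanishes on $\hh_{\le t-1}$. The next lemma is the only place where the intersection property meets the linear algebra.

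\begin{lem}\label{lemann}
Let $\g\subset\binom{[N]}k$ be $t$-intersecting, let $v_1,\ldots,v_N\in\C^n$ be arbitrary, and let $E$ be the span of the $v_A$, $A\in\g$.
\begin{itemize}
\item[(i)] If $X,Y\in\hh$ are self-adjoint with images in $E$, then $\langle X,LY\rangle=\langle X,Y\rangle$.
\item[(ii)] We have $\dim E\le\sigma$. If $n>n_0$, then the orthogonal projection onto $E$ lies in $\hh_{\le t}$ if and only if $\dim E\in\{0,\sigma\}$.
\end{itemize}
\end{lem}
\begin{proof}
For $0\le i<t$, define a linear map $\Phi_i:\Lambda^k\C^n\otimes\Lambda^k\C^n\to\Lambda^i\C^n\otimes\Lambda^{2k-i}\C^n$ by
$$\Phi_i\big(u_{[k]}\otimes w\big)=\sum_{R\in\binom{[k]}i}\varepsilon(R)\,u_R\otimes\big(u_{[k]\setminus R}\wedge w\big).$$
Here $\varepsilon(R)$ is the sign of the permutation that moves $R$ to the front. The right-hand side is multilinear and alternating in $u_1,\ldots,u_k$, so $\Phi_i$ is well defined. It commutes with the action of $U(n)$. Thus
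$$\beta_i(X,Y)=\tr\big(\Phi_i(X^*\otimes Y)\Phi_i^*\big)$$
is an invariant sesquilinear form on $\hh$. By Lemma~\ref{lemrep}(i) and Schur's lemma, it is a linear combination of the forms $\langle X_j,Y_j\rangle$.

We find the coefficients by restricting to diagonal operators. If $X$ and $Y$ are the projections onto $e_A$ and $e_B$, then
$$\beta_i(X,Y)=\|\Phi_i(e_A\otimes e_B)\|^2=\Big|\Big\{R\in\binom Ai:(A\setminus R)\cap B=\emptyset\Big\}\Big|=D_i(A,B).$$
Since $V_j\subset\hh_j$, it follows that for all $X,Y\in\hh$
\begin{equation}\label{eqbeta}
\beta_i(X,Y)=\sum_{j=0}^k\theta_i^{n,k}(j)\langle X_j,Y_j\rangle.
\end{equation}

Take $A,B\in\g$ and $R\subset A$ with $|R|=i<t$. Then $A\setminus R$ meets $B$, so $v_{A\setminus R}\wedge v_B=0$. Hence $\Phi_i$ vanishes on $E\otimes E$, and $\beta_i(X,Y)=0$ for all $X,Y$ as in (i). By \eqref{eqbeta},
$$\langle X,LY\rangle=\langle X,Y\rangle+\sum_{i<t}b_i\beta_i(X,Y)=\langle X,Y\rangle.$$

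For (ii), let $P$ be the orthogonal projection onto $E$. The space $\hh_0$ consists of scalars, so $\|P_0\|^2=(\dim E)^2/\binom nk$. By \eqref{eqbeta} and Theorem~\ref{thmwil},
$$\dim E=\|P\|^2+\sum_{i<t}a_i^{n,k}\beta_i(P,P)=\frac{(\dim E)^2}{\sigma}+\sum_{j>t}m_j^{n,k}\|P_j\|^2.$$
The coefficients $m_j^{n,k}$ in the last sum are non-negative, and they are positive if $n>n_0$. Both claims follow.
\end{proof}

We now choose the vectors at random. This is the key step of the proof.

\begin{lem}\label{lemmain}
Let $\g\subset\binom{[N]}k$ be $t$-intersecting. There are numbers $\lambda(S)\ge0$, $S\subset[N]$, such that
\begin{itemize}
\item[(i)] $\lambda(S)=0$ if $|S|<t$, and $\sum_S\lambda(S)\le\sigma$;
\item[(ii)] $|\g_W|\le\sum_{S\subset W}\lambda(S)$ for every $W\in\binom{[N]}n$;
\item[(iii)] if $n>n_1$, $\sum_S\lambda(S)=\sigma$, and equality holds in (ii) for a set $W$ with $\g_W\ne\emptyset$, then $\g_W$ is a $t$-star of $\binom Wk$.
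\end{itemize}
\end{lem}
\begin{proof}
Let $v_1,\ldots,v_N$ be independent standard complex Gaussian vectors in $\C^n$. Let $f=f(v_1,\ldots,v_N)\in\hh$ be the orthogonal projection onto the span $E$ of the $v_A$, $A\in\g$. Define
$$\lambda(S)=\E\langle f^{=S},Lf^{=S}\rangle\ge0.$$

(i) For $g\in U(n)$ we have $f(gv_1,\ldots,gv_N)=g\cdot f(v_1,\ldots,v_N)$. The Gaussian measure is unitarily invariant, so the same identity holds for each $\E_Uf$, and hence for each $f^{=S}$. Now $f^{=S}$ depends only on the $v_x$ with $x\in S$. Its value is therefore invariant under every $g$ that fixes these vectors. If $|S|<t$, then Lemma~\ref{lemrep}(ii) gives $f^{=S}\in\hh_{\le t-1}$, so $\lambda(S)=0$. Next, by orthogonality of the Hoeffding components and Lemma~\ref{lemann},
\begin{equation}\label{eqtotal}
\sum_S\lambda(S)=\E\langle f,Lf\rangle=\E\langle f,f\rangle=\E\dim E\le\sigma.
\end{equation}

(ii) Let $h$ be the orthogonal projection onto the span of the $v_A$, $A\in\g_W$. It depends only on $(v_x)_{x\in W}$. Almost surely these $n$ vectors form a basis of $\C^n$, and then $\tr h=|\g_W|$. The image of $h$ lies in $E$, so Lemma~\ref{lemann}(i) gives
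$$\langle h,Lh\rangle=\langle h,h\rangle=|\g_W|,\qquad \langle h,Lf\rangle=\langle h,f\rangle=|\g_W|.$$
Integrating out the vectors outside $W$ in the second identity, we get $\E\langle h,L\,\E_Wf\rangle=|\g_W|$. Since $L$ is positive semidefinite,
\begin{equation}\label{eqslack}
0\le\E\big\langle \E_Wf-h,\,L(\E_Wf-h)\big\rangle=\sum_{S\subset W}\lambda(S)-2|\g_W|+|\g_W|.
\end{equation}
This proves (ii).

(iii) Equality in \eqref{eqtotal} means that $\dim E=\sigma$ almost surely. As $n>n_1\ge n_0$, Lemma~\ref{lemann}(ii) gives $f\in\hh_{\le t}$, and so $\E_Wf\in\hh_{\le t}$ almost surely. We have $\ell_j>0$ for all $j\ge t$, so equality in \eqref{eqslack} gives $\E_Wf-h\in\hh_{\le t-1}$ almost surely. Hence $h\in\hh_{\le t}$ almost surely. Applying Lemma~\ref{lemann}(ii) to $\g_W$, we obtain $|\g_W|=\sigma$. By Theorem~\ref{thmwil}, $\g_W$ is a $t$-star of $\binom Wk$.
\end{proof}

It remains to pass to larger sets $W$ and to lower layers.

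\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
For Theorem~\ref{thm2} we take $n=n_1$ and discard the sets of $\ff$ that have more than $k$ elements. In both theorems, let $\g$ consist of all $k$-element subsets of $[N]$ that contain a set of $\ff$. This family is $t$-intersecting. Let $\lambda$ be given by Lemma~\ref{lemmain}.

Take $W\subset[N]$ with $|W|=m\ge n$, and let $t\le j\le k$. We claim that
\begin{equation}\label{eqchain}
\frac{|\ff_W^{(j)}|}{\binom{m-t}{j-t}}\le\frac{|\g_W|}{\binom{m-t}{k-t}}\le\frac1\sigma\sum_{S\subset W}\lambda(S).
\end{equation}

For the first inequality, consider the complements in $W$ of the sets of $\ff_W^{(j)}$. They have size $a=m-j$ and form an $r$-intersecting family with $r=m-2j+t$. We apply Theorem~\ref{thmkat} with $b=m-k$, which is allowed because $m\ge 2k$. Here $2a-r=m-t$, so the ratio in that theorem is $\binom{m-t}{k-t}/\binom{m-t}{j-t}$. The complements of the resulting $b$-element sets belong to $\g_W$, and the inequality follows.

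For the second inequality, sum Lemma~\ref{lemmain}(ii) over all $n$-element sets $W'\subset W$. A set $S\subset W$ with $|S|\ge t$ lies in at most $\binom{m-t}{n-t}$ of them. Therefore
\begin{equation}\label{eqavg}
\binom{m-k}{n-k}|\g_W|=\sum_{W'}|\g_{W'}|\le\sum_{W'}\sum_{S\subset W'}\lambda(S)\le\binom{m-t}{n-t}\sum_{S\subset W}\lambda(S).
\end{equation}
Since $\binom{m-t}{n-t}\sigma=\binom{m-t}{k-t}\binom{m-k}{n-k}$, this completes the proof of \eqref{eqchain}.

For $T\in\binom{[N]}t$, let $\pi(T)$ be the sum of $\lambda(S)/\sigma$ over all sets $S$ whose $t$ smallest elements form $T$. By Lemma~\ref{lemmain}(i), $\sum_T\pi(T)\le1$, and \eqref{eqchain} gives
\begin{equation}\label{eqfinal}
|\ff_W^{(j)}|\le\binom{|W|-t}{j-t}\sum_{T\subset W}\pi(T).
\end{equation}
Increasing $\pi$ arbitrarily to a probability distribution, we obtain Theorem~\ref{thm2}.

For Theorem~\ref{thm1}, multiply \eqref{eqfinal} by $c_W$ and sum over all $W$ and all $j\in J$:
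$$\omega(\ff)\le\sum_T\pi(T)\sum_{W\supset T}c_W\sum_{j\in J}\binom{|W|-t}{j-t}=\sum_T\pi(T)\,\omega(\aaa[T])\le\max_T\omega(\aaa[T]).$$

Finally, suppose that $n>n_1$ and that equality holds. The maximum on the right is positive, so $\sum_T\pi(T)=1$, that is, $\sum_S\lambda(S)=\sigma$. Also $\omega(\ff)>0$, so there are $W$ with $c_W>0$ and $j\in J$ such that $\ff_W^{(j)}\ne\emptyset$. For this pair \eqref{eqfinal} is an equality, and hence so are \eqref{eqchain} and \eqref{eqavg}. Thus equality holds in Lemma~\ref{lemmain}(ii) for every $n$-element $W'\subset W$.

Choose such a $W'$ with $\g_{W'}\ne\emptyset$. By Lemma~\ref{lemmain}(iii), $\g_{W'}$ consists of all $k$-element subsets of $W'$ that contain some $t$-element set $T$. Take any $A\in\ff$. Since $|A|\le k$ and $n\ge2k$, there is $B\in\g_{W'}$ such that $B\setminus T$ is disjoint from $A$. The set $B$ contains a set of $\ff$, so $|A\cap T|=|A\cap B|\ge t$. Therefore $T\subset A$, and $\ff\subset\aaa[T]$.
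\end{proof}

\end{document}
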